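\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=0.95in, hmargin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\mcO}{\mathcal O}
\newcommand{\mcG}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\mcS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Malestein's Theorem on Arithmetic Quotients of the Automorphism Group of a Right-Angled Artin Group}
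\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grunewald and Lubotzky constructed many virtual arithmetic quotients of $\Aut(F_n)$, and Malestein did the same for the automorphism groups of a large class of right-angled Artin groups. We give a short proof of Malestein's main theorem, using one crossed homomorphism and an explicit family of monomial matrices. The only substantial inputs are Laurence's generating set and the classical theorem on elementary matrices over a ring of integers. The proof also allows more coefficient rings. For $\Mat_m(\Z)$, the required size $m$ drops from linear to logarithmic in the number of vertices involved.
\end{abstract}

\section{Introduction}

The most familiar arithmetic quotient of $\Aut(F_n)$ is $\GL_n(\Z)$. Grunewald and Lubotzky \cite{GL} found many virtual ones by letting automorphisms act on the homology of finite index subgroups of $F_n$. Here a group \emph{virtually surjects} onto another if some finite index subgroup of the first maps onto a finite index subgroup of the second.

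The right-angled Artin group $A_\Gamma$ of a finite graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Malestein \cite{M} showed that, for many graphs, $\Out(A_\Gamma)$ and $\Aut(A_\Gamma)$ virtually surject onto certain block triangular arithmetic groups. In this paper we reprove that result by a shorter argument and under weaker numerical hypotheses.

\subsection{Domination and generators}

A vertex $v$ \emph{dominates} $w$, written $v \geq w$, when $\lk(w) \subseteq \st(v)$. Domination is a preorder on $V(\Gamma)$. Laurence \cite{Laurence} proved that graph automorphisms together with the following maps generate $\Aut(A_\Gamma)$. Vertices that are not mentioned are fixed.
\begin{itemize}
\item \textbf{Inversions:} $v \mapsto v^{-1}$.
\item \textbf{Transvections:} $w \mapsto wv$ or $w \mapsto vw$, where $v \geq w$ and $v \neq w$.
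\item \textbf{Partial conjugations:} $w \mapsto vwv^{-1}$ for all $w$ in one component of $\Gamma - \st(v)$.
\end{itemize}
These three types generate a subgroup $\Aut^0(A_\Gamma)$. It is normalized by the finite group of graph automorphisms, so it has finite index.

\subsection{Main Theorems}

Let $W \subseteq V(\Gamma)$, preordered by domination. A \emph{class} will mean an equivalence class of this preorder on $W$. For $v \in W$ put $U(v) = \{u \in W \mid u \geq v\}$ and $U'(v) = U(v) - v$.

Let $\zeta$ be a primitive $k$th root of unity, let $\mcO = \Mat_m(\Z[\zeta])$, and let $C$ be the free left $\mcO$-module with basis $\{e_v \mid v \in W\}$. Write $\varepsilon\colon C \to \mcO$ for the sum of the coefficients. Its kernel $H$ is generated by the differences $e_u - e_w$, and is the module called $H_\mcO^-$ in \cite{M}. For $U \subseteq W$, let $C[U]$ be the span of the $e_u$ with $u \in U$, and let $H[U] = H \cap C[U]$. The determinant, or reduced norm, of a square matrix over $\mcO$ is computed by viewing it as a matrix over $\Z[\zeta]$.

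Following \cite{M}, let $\tG$ consist of those $T \in \Aut_\mcO(C)$ that
\begin{itemize}
\item preserve each $C[U(v)]$ and have determinant $1$ on it,
\item act trivially on $C[U(v)]/C[U'(v)]$ whenever $\{v\}$ is a class, and
\item preserve $H$ and act trivially on $C/H$.
\end{itemize}
Let $\mcG$ be the image of $\tG$ in $\Aut_\mcO(H)$.

\begin{theorem}\label{thm:out}
Suppose that $W \subseteq V(\Gamma)$ satisfies the conditions $\dagger$ below, that $k \geq 2$, and that either
\begin{itemize}
\item $m \geq 3$ and $k^{\lfloor (m-1)/2 \rfloor} \geq |W|$, or
\item $m = 2$ and $k \geq 2|W|$.
\end{itemize}
Then $\Out(A_\Gamma)$ virtually surjects onto $\mcG$.
\end{theorem}

\begin{theorem}\label{thm:aut}
Under the same hypotheses, $\Aut(A_\Gamma)$ virtually surjects onto $\mcG \ltimes H$.
\end{theorem}

Taking $k = 2$ gives $\mcO = \Mat_m(\Z)$ for every $m \geq 2\lceil \log_2 |W| \rceil + 1$. Malestein's main theorems are special cases.

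\begin{cor}[{\cite[Theorems 1.2 and 1.3]{M}}]\label{cor:M}
Let $W$ satisfy $\dagger$. Both conclusions above hold if either
\begin{itemize}
\item $k = 1$ and $m \geq 6|W| + 2$, or
\item $m$ divides $k$, $1 < m < k$, $\gcd(m, k/m) = 1$, and $k$ has a prime factor $p \geq |W|$.
\end{itemize}
\end{cor}

\begin{remark}
We refer to the arXiv version of \cite{M}. There the second case is stated for the largest prime factor of $k$, but the generating sets used to prove it (Lemmas 6.4 and 6.5) have size governed by the smallest one. Corollary \ref{cor:M} establishes the case as stated.
\end{remark}

\subsection{Conditions on $\Gamma$}

Put $L(v) = \{w \in V(\Gamma) \mid w \leq v\}$. The conditions $\dagger$ are those of \cite{M}.
\begin{enumerate}
\item No two vertices of $W$ are adjacent.
\item Some $v \in W$ has $|U'(v)| \geq 2$.
\item No maximal class of $W$ has size $2$.
\item For each $v \in W$, the set $W - L(v)$ is contained in one component of $\Gamma - \st(v)$.
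\item For each $v \in W$, we have $L(v) \subseteq W$.
\end{enumerate}
Condition 2 only excludes trivial cases, and the proof does not use it.

\subsection{Related work}

We keep Malestein's representation and his overall plan: pass to the free group on $W$, bound the image from above and from below, and obtain the factor $H$ from inner automorphisms. Proving the lower bound by exhibiting unipotents goes back to \cite{GL}, and analogues for mapping class groups are in \cite{GLLM, Looijenga}. The savings come from four places.

First, we define the relevant subgroup of $\Aut(F_n)$ by generators, so the theorem of Day and Wade \cite{DayWade} on relative automorphism groups is not needed.

Second, over $\Z[\zeta]$ the determinant condition is obtained in \cite{M} either from a result of \cite{GL} on metabelian groups or from property (T) for $\Aut(F_n)$. We read it off, together with the triangular shape, from the fact that Nielsen moves act on Fox Jacobians by row operations. This fact is classical. Lustig and Moriah use it, also with determinants, to distinguish generating systems of groups \cite[Section 2]{LM}.

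Third, Malestein finds elements of symmetric, alternating and Heisenberg groups, any two of which generate the group. We ask only that any two generate the matrix algebra, and this is easy to arrange with monomial $m$th roots of the scalar $\zeta$. For these matrices the explicit words $u^m w^{-m}$ supply all the unipotents, which replaces the use of Gasch\"utz's theorem and the lifting of cycles through the group algebra.

Fourth, the translations attached to a maximal class come directly from conjugating that class, rather than from commutator computations.

We do not revisit the other results of \cite{M}, such as those on general finite quotients and on powers of transvections.

\subsection{Outline of paper}

Section \ref{sec:reduce} passes from $A_\Gamma$ to a free group. Section \ref{sec:rep} constructs the representation and states an upper and a lower bound on its image, which are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:matrices} provides the matrices, and Section \ref{sec:main} deduces the main theorems.

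\section{Reducing to a subgroup of $\Aut(F_n)$}\label{sec:reduce}

From now on $W$ satisfies $\dagger$. Write $F[U]$ for the free group on $U \subseteq W$, and $F = F[W]$. Let $P \leq \Aut(F)$ be generated by the maps
$$\iota_v\colon v \mapsto v^{-1}, \qquad \tau_{v,u}\colon v \mapsto vu \qquad (v \in W,\ u \in U'(v)).$$
Since $\tau_{v,u}^{-1} = \iota_u \tau_{v,u} \iota_u$, they generate $P$ as a monoid. Since $\iota_v \tau_{v,u} \iota_v$ sends $v$ to $u^{-1}v$, the left transvections also lie in $P$.

For $S \subseteq W$ and $x \in F$, let $c_{S,x}$ be the endomorphism of $F$ that sends each $v \in S$ to $xvx^{-1}$ and fixes $W - S$.

\begin{lemma}\label{lem:conj}
The map $c_{S,x}$ belongs to $P$ in each of the following cases.
\begin{itemize}
\item[(a)] $S = \{v\}$ and $x \in F[U'(v)]$.
\item[(b)] $x \in W$ and $S \subseteq L(x)$.
\item[(c)] $S$ is a class and $x \in F[S]$.
\end{itemize}
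\end{lemma}
\begin{proof}
In (a), the map is a product of left and right transvections of $v$ and their inverses. In (b), it is the product of the $c_{\{v\},x}$ over $v \in S - x$. In (c), the assignment $x \mapsto c_{S,x}$ is a homomorphism on $F[S]$, and (b) applies to each letter.
\end{proof}

By condition 1, killing the vertices outside $W$ gives a surjection $A_\Gamma \to F$. The next lemma is adapted from \cite[Section 2]{M}.

\begin{lemma}\label{lem:reduce}
The group $\Aut^0(A_\Gamma)$ acts on the quotient $F$, and its image in $\Aut(F)$ is $\Inn(F) \cdot P$.
\end{lemma}
\begin{proof}
Let $w \notin W$ be a vertex. A generator of $\Aut^0(A_\Gamma)$, or its inverse, sends $w$ either to a conjugate of $w^{\pm 1}$ or to a product of $w$ and $v^{\pm 1}$ with $v \geq w$. In the latter case $v \notin W$ by condition 5. So the kernel of $A_\Gamma \to F$ is preserved.

The image contains $P$. It contains $\Inn(F)$ because conjugation by a vertex is a product of partial conjugations. Conversely, inversions and transvections induce elements of $P$, and partial conjugations by vertices outside $W$ induce the identity. The partial conjugation of a component $Z$ by $v \in W$ induces
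$$c_{W \cap Z,v} = c_{W,v} \circ c_{W - Z,v}^{-1}.$$
By condition 4, one of $W \cap Z$ and $W - Z$ is contained in $L(v)$. As $c_{W,v}$ is inner, Lemma \ref{lem:conj}(b) puts this map in $\Inn(F) \cdot P$.
\end{proof}

\section{The virtual representation}\label{sec:rep}

Assume $m, k \geq 2$. Let $B = \Mat_m(\Q(\zeta))$ and $C_B = \Q \otimes C$, and extend $\varepsilon$ linearly to $C_B$. Fix matrices $g_v \in \GL_m(\Z[\zeta])$, for $v \in W$, satisfying the following conditions $\ddagger$. They will be constructed in Section \ref{sec:matrices}.
\begin{enumerate}
\item The $g_v$ generate a finite group $G$.
\item Each $g_v^m$ is the scalar $\zeta$.
\item For $u \neq w$, the matrices $g_u$ and $g_w$ generate $B$ as a $\Q$-algebra.
\end{enumerate}
Since $\zeta \neq 1$, the second condition makes $1 - g_v$ invertible in $B$, with
\begin{equation}\label{eq:inv}
(1 - \zeta)(1 - g_v)^{-1} = 1 + g_v + \dots + g_v^{m-1} \in \mcO.
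\end{equation}

Define $q\colon F \to G$ by $q(v) = g_v$, and let $R$ be its kernel. Because $F$ is free, there is a unique crossed homomorphism $d\colon F \to C$ with
$$d(xy) = d(x) + q(x)d(y), \qquad d(v) = (1 - g_v)e_v \quad (v \in W).$$
The $d(v)$ form a $B$-basis of $C_B$. Two crossed homomorphisms that agree on $W$ are equal, so
\begin{equation}\label{eq:eps}
\varepsilon(d(x)) = 1 - q(x).
\end{equation}
From $d(x^{-1}) = -q(x)^{-1}d(x)$ we also get
\begin{equation}\label{eq:conj}
d(xyx^{-1}) = q(x)d(y) + \bigl(1 - q(xyx^{-1})\bigr)d(x).
\end{equation}

The group $\Aut(F;R) = \{\varphi \in \Aut(F) \mid q \circ \varphi = q\}$ has finite index in $\Aut(F)$, as there are only finitely many homomorphisms $F \to G$. For $\varphi \in \Aut(F;R)$, define a $B$-linear map $\rho(\varphi)\colon C_B \to C_B$ by
$$\rho(\varphi)(d(v)) = d(\varphi(v)) \qquad (v \in W).$$
The crossed homomorphisms $\rho(\varphi) \circ d$ and $d \circ \varphi$ agree on $W$ and hence on $F$. It follows that $\rho$ is a homomorphism to $\Aut_B(C_B)$. By \eqref{eq:eps}, we have $\varepsilon \circ \rho(\varphi) = \varepsilon$.

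\begin{remark}
The coordinates of $d(x)$ in the basis $d(v)$ are the Fox derivatives \cite{Fox} of $x$ evaluated at $q$. Thus $\rho$ is the action on $1$-chains studied in \cite{M}, where the basis $e_v$ is introduced in the final step.
\end{remark}

For $S \subseteq W$ and $z \in C$, let $T_{S,z}$ be the linear map that sends $e_v$ to $e_v + z$ for $v \in S$ and fixes the other $e_v$. We abbreviate $T_{\{v\},z}$ to $T_{v,z}$.

\begin{lemma}\label{lem:shift}
If $r \in R$ and $c_{S,r}$ is an automorphism, then $c_{S,r} \in \Aut(F;R)$ and $\rho(c_{S,r}) = T_{S,d(r)}$.
\end{lemma}
\begin{proof}
We have $q(rvr^{-1}) = g_v$, and \eqref{eq:conj} gives $d(rvr^{-1}) = (1 - g_v)(e_v + d(r))$.
\end{proof}

Put $P_R = P \cap \Aut(F;R)$. The two bounds on its image are as follows.

\begin{theorem}\label{thm:upper}
There is a finite index subgroup $\Delta \leq P_R$ such that $\rho(\Delta)$ lies in $\tG$ and acts trivially on $C/3C$.
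\end{theorem}

\begin{theorem}\label{thm:lower}
The group $\Lambda = \rho(P_R) \cap \tG$ has finite index in $\tG$.
\end{theorem}

\section{Upper bound on the image}\label{sec:upper}

The matrix $(a_{vu})$ of a linear map $T$ is defined by $T(e_v) = \sum_u a_{vu}e_u$. Passing to matrices reverses products, which has no effect on subgroups or indices. For a class $X$, the \emph{$X$-block} is the submatrix $(a_{vu})_{v,u \in X}$.

\begin{lemma}\label{lem:matrix}
An endomorphism of $C$ lies in $\tG$ if and only if its matrix satisfies the following.
\begin{itemize}
\item[(i)] $a_{vu} = 0$ unless $u \geq v$.
\item[(ii)] For each class $X$, the $X$-block has determinant $1$, and it equals $1$ if $|X| = 1$.
\item[(iii)] Every row has sum $1$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition (i) says that each $C[U(v)]$ is preserved. The matrix is then block triangular, and the determinant on $C[U(v)]$ is the product of the determinants of the $X$-blocks with $X \subseteq U(v)$. By induction downward from the maximal classes, all these products equal $1$ exactly when all the factors do. In that case the matrix is invertible over $\mcO$. The block of a class $\{v\}$ gives the action on $C[U(v)]/C[U'(v)]$. Finally, (iii) says that $\varepsilon \circ T = \varepsilon$, that is, $T$ preserves $H$ and is trivial on $C/H$.
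\end{proof}

For every $\varphi \in P$, whether or not it preserves $q$, define a matrix $J(\varphi)$ by
$$d(\varphi(v)) = \sum_{u \in W} J(\varphi)_{vu}\, d(u).$$

\begin{lemma}\label{lem:rows}
The matrix $J(\varphi)$ has entries in $\mcO$ and satisfies \textup{(i)}. The determinant of each of its $X$-blocks is a root of unity, and if $|X| = 1$ then the block lies in $\pm G$.
\end{lemma}
\begin{proof}
This holds for the identity, so it suffices to compose $\varphi$ on the right with a generator. Replacing $\varphi$ by $\varphi\iota_v$ multiplies row $v$ on the left by $-q(\varphi(v))^{-1} \in \pm G$, which preserves all the stated properties.

Replacing $\varphi$ by $\varphi\tau_{v,u}$ adds $q(\varphi(v))$ times row $u$ to row $v$. This preserves (i) because $U(u) \subseteq U(v)$. Let $X$ be the class of $v$. If $u \in X$, the $X$-block undergoes a row operation of determinant $1$. If $u \notin X$, then row $u$ vanishes in the columns of $X$, and the block is unchanged.
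\end{proof}

We will use Minkowski's lemma: an automorphism of $\Z^N$ that has finite order and is trivial modulo $3$ is the identity.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $\varphi \in P_R$, the matrix $J(\varphi)$ represents $\rho(\varphi)$ in the basis $d(v)$. The ring $\mcO/3(1 - \zeta)\mcO$ is finite, so
$$\Delta = \{\varphi \in P_R \mid J(\varphi) \equiv 1 \bmod 3(1 - \zeta)\}$$
is a subgroup of finite index. Let $\varphi \in \Delta$. The determinants of the blocks of $J(\varphi)$, and the blocks with $|X| = 1$, have finite order by Lemma \ref{lem:rows} and are congruent to $1$ modulo $3$. Applying Minkowski's lemma to multiplication by these elements on $\Z[\zeta]$ and on $\mcO$, we see that $J(\varphi)$ satisfies (ii).

In the basis $e_v$, the matrix of $\rho(\varphi)$ is
$$a_{vu} = (1 - g_v)^{-1} J(\varphi)_{vu} (1 - g_u).$$
By \eqref{eq:inv}, it differs from the identity by a matrix over $3\mcO$. It inherits (i) and (ii) from $J(\varphi)$, and it satisfies (iii) because $\varepsilon \circ \rho(\varphi) = \varepsilon$.
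\end{proof}

\section{Lower bound on the image}\label{sec:lower}

\subsection{Generating $\SL$}

As in \cite{GL, M}, we need one classical fact about arithmetic groups. Let $E_{ij}$ denote the matrix units.

\begin{prop}[Bass--Milnor--Serre, Tits]\label{prop:SL}
Let $A$ be the ring of integers of a number field, let $\mathfrak a$ be a nonzero ideal, and let $N \geq 3$. The matrices $1 + aE_{ij}$ with $i \neq j$ and $a \in \mathfrak a$ generate a finite index subgroup of $\SL_N(A)$.
\end{prop}

By \cite{Tits} this subgroup contains the relative elementary subgroup of level $\mathfrak a^2$, which has finite index by \cite{BMS}. See \cite{Nica} for an account.

\begin{cor}\label{cor:SL}
Let $s \geq 2$ and $M \geq 1$ be integers. The $s \times s$ elementary matrices over $\mcO$ with off-diagonal entry in $M\mcO$ generate a finite index subgroup of $\SL_{sm}(\Z[\zeta])$.
\end{cor}
\begin{proof}
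They include $1 + aE_{ij}$ for $a \in M\Z[\zeta]$ whenever $i$ and $j$ lie in different blocks of size $m$. If $i \neq j$ lie in the same block, take $l$ in another block and use $[1 + aE_{il}, 1 + ME_{lj}] = 1 + MaE_{ij}$. Now apply Proposition \ref{prop:SL} with $\mathfrak a = (M^2)$.
\end{proof}

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:words}
We have $d(R) \subseteq H$, and there is an integer $M \geq 1$ such that $M \cdot H[U] \subseteq d(R \cap F[U])$ for every $U \subseteq W$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:eps}. Let $u \neq w$ be in $W$. Since $g_u^m = g_w^m = \zeta$, the word $r = u^m w^{-m}$ lies in $R$, and
$$d(r) = d(u^m) - d(w^m) = (1 - \zeta)(e_u - e_w).$$
The map $d$ is additive on $R$, and $d(xrx^{-1}) = q(x)d(r)$ by \eqref{eq:conj}. Hence $d(R \cap F[\{u,w\}])$ contains $b(e_u - e_w)$ for every $b \in (1 - \zeta)\Z[g_u,g_w]$. By condition 3 of $\ddagger$, this additive subgroup of $\mcO$ spans $B$ over $\Q$, so it contains $M\mcO$ for some $M \geq 1$. Choose one $M$ for all pairs $u, w$. The lemma follows because $H[U]$ is generated by the $e_u - e_w$ with $u, w \in U$.
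\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Say that a subgroup $K \leq \tG$ \emph{lies virtually in $\Lambda$} if $\Lambda \cap K$ has finite index in $K$. This holds as soon as some normal subgroup $N$ of $K$ lies virtually in $\Lambda$ and the image of $\Lambda \cap K$ has finite index in $K/N$. Fix $M$ as in Lemma \ref{lem:words}.

\subsubsection{Stage 1: Unipotents}

Consider the maps
$$T_{v,z} \quad (v \in W,\ z \in H[U'(v)]), \qquad T_{X,z} \quad (X \text{ a class},\ z \in H[X]).$$
Each such map $T$ satisfies (i) and (iii) of Lemma \ref{lem:matrix}, and its blocks on one-element classes equal $1$. Also $(T - 1)^2 = 0$, so every block has determinant $1$. Thus $T \in \tG$.

By Lemma \ref{lem:words}, $Mz = d(r)$ for some $r$ in $R \cap F[U'(v)]$, respectively $R \cap F[X]$. Lemmas \ref{lem:conj} and \ref{lem:shift} therefore show that $T_{v,Mz}$ and $T_{X,Mz}$ belong to $\Lambda$.

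\subsubsection{Stage 2: A single class}

For a class $X$, let $\tG_X \leq \tG$ be the subgroup fixing $e_w$ for all $w \notin X$. We show that $\tG_X$ lies virtually in $\Lambda$.

Let $U = U(v)$ for any $v \in X$, choose a maximal $\mu \in U$, and put $Y = X - \mu$. Let $\mcS$ be the stabilizer of $e_\mu$ in $\tG_X$. It preserves $C[U]$ and fixes $C[U - Y]$ pointwise, so it has an action $\pi$ on $C[U]/C[U - Y] \cong \mcO^Y$. The $X$-block of $T \in \mcS$ is the matrix of $\pi(T)$, with one extra row and column if $\mu \in X$. That extra row is a row of the identity, so $\det \pi(T) = 1$.

An element of $\ker \pi$ adds to each $e_v$, for $v \in Y$, some $z_v \in H[U - Y]$. So it is a product of the commuting maps $T_{v,z_v}$, and $\ker \pi \cong H[U - Y]^Y$. By Stage 1, this group lies virtually in $\Lambda$.

If $|Y| = 1$, then $|X| = 1$ by condition 3 of $\dagger$. Hence $\pi$ is trivial when $|Y| \leq 1$. If $|Y| \geq 2$, take distinct $v, u \in Y$ and $b \in M\mcO$. By Stage 1,
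$$T_{v,\,b(e_u - e_\mu)} \in \Lambda \cap \mcS,$$
and $\pi$ sends this map to the elementary matrix with entry $b$ in position $(v,u)$. By Corollary \ref{cor:SL}, $\pi(\Lambda \cap \mcS)$ has finite index in $\pi(\mcS)$. In all cases, $\mcS$ lies virtually in $\Lambda$.

If $X$ is not maximal, then $\mu \notin X$ and $\tG_X = \mcS$, so we are done. Suppose $X$ is maximal, so that $U = X$. The kernel of the action of $\tG_X$ on $H[X]$ is
$$N = \{T_{X,z} \mid z \in H[X]\} \cong H[X],$$
which lies virtually in $\Lambda$ by Stage 1. For $T \in \tG_X$ and $z = T(e_\mu) - e_\mu \in H[X]$, we have $T_{X,-z}T \in \mcS$. Thus $\mcS$ maps onto $\tG_X/N$, and $\tG_X$ lies virtually in $\Lambda$.

\subsubsection{Stage 3: Assembling the classes}

List the classes as $X_1, \dots, X_t$ so that each $W_i = X_1 \cup \dots \cup X_i$ is closed under upper bounds in $W$. Then $\tG$ preserves $C[W_i]$. Let $K_i$ be the kernel of its action there, so that
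$$\tG = K_0 \geq K_1 \geq \dots \geq K_t = 1.$$
Given $T \in K_{i-1}$, keep the rows of its matrix indexed by $X_i$ and replace the others by rows of the identity. By Lemma \ref{lem:matrix} the result lies in $\tG_{X_i}$, and it agrees with $T$ on $C[W_i]$. So the subgroup $\tG_{X_i}$ of $K_{i-1}$ maps onto $K_{i-1}/K_i$. By Stage 2 and downward induction, every $K_i$ lies virtually in $\Lambda$. The case $i = 0$ is the theorem. \qed

\section{Some finite groups of monomial matrices}\label{sec:matrices}

\begin{lemma}\label{lem:exist}
Under the hypotheses of Theorem \ref{thm:out}, there are matrices $g_v$ satisfying $\ddagger$.
\end{lemma}
\begin{proof}
We first choose distinct diagonal matrices $D_v$ of determinant $\zeta$ whose diagonal entries are powers of $\zeta$. If $m \geq 3$, choose them with the last $\lfloor m/2 \rfloor$ diagonal entries equal to $1$. This is possible because there are $k^{\lfloor (m-1)/2 \rfloor}$ such matrices. If $m = 2$, take $\diag(\zeta^i, \zeta^{1-i})$ for $1 \leq i \leq |W|$.

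Let $\sigma$ be the permutation matrix of the cycle $(1\ 2\ \cdots\ m)$, and set $g_v = D_v\sigma$. Monomial matrices whose nonzero entries are powers of $\zeta$ form a finite group, and $g_v^m$ is the scalar $\det D_v = \zeta$. This gives the first two conditions.

Fix $u \neq w$ and put $D = g_ug_w^{-1} = D_uD_w^{-1} \neq 1$. No nontrivial cyclic shift preserves the diagonal of $D$. Indeed, for $m \geq 3$ the diagonal would otherwise have a period at most $\lfloor m/2 \rfloor$, and its $\lfloor m/2 \rfloor$ consecutive entries equal to $1$ would force $D = 1$. For $m = 2$, the entries are $\zeta^s$ and $\zeta^{-s}$ with $0 < 2|s| < k$, and these differ.

The $\Q$-algebra $B'$ generated by $g_u$ and $g_w$ contains the scalars $\Q(\zeta)$. It also contains all the shifts $g_u^s D g_u^{-s} = \sigma^s D \sigma^{-s}$. Fix $i$. By the previous paragraph, for each $j \neq i$ some shift $D^{(j)}$ has different entries in positions $i$ and $j$. The product $\prod_{j \neq i}\bigl(D^{(j)} - D^{(j)}_{jj}\bigr)$ is then a nonzero multiple of $E_{ii}$, so $E_{ii} \in B'$. Every matrix unit is a scalar multiple of some $E_{ii}g_u^s$, and therefore $B' = B$.
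\end{proof}

The last step, from the diagonal algebra to the whole algebra, also appears in the treatment of Heisenberg groups in \cite[Section 6]{M}.

\section{Proof of the Main Theorems}\label{sec:main}

Choose the $g_v$ by Lemma \ref{lem:exist} and $\Delta$ by Theorem \ref{thm:upper}. Since $\rho(\Delta)$ has finite index in $\Lambda$, it has finite index in $\tG$ by Theorem \ref{thm:lower}.

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Let $\mathfrak G$ be the group of all $T \in \Aut_\mcO(C)$ with $\varepsilon \circ T = \varepsilon$ and $T|_H \in \mcG$. It contains $\tG$. For any $\mu \in W$ we have $C = H \oplus \mcO e_\mu$, so the restriction map $\mathfrak G \to \mcG$ is split by the stabilizer of $e_\mu$. Its kernel is $\{T_{W,z} \mid z \in H\}$. Thus $\mathfrak G \cong \mcG \ltimes H$.

Let $I = \{c_{W,r} \mid r \in R\}$. This group has finite index in $\Inn(F)$ and is normalized by $\Delta$. So $I\Delta$ is a subgroup of $\Aut(F;R)$ that has finite index in $\Inn(F) \cdot P$. By Lemmas \ref{lem:shift} and \ref{lem:words}, $\rho(I)$ is a finite index subgroup of the kernel of $\mathfrak G \to \mcG$. The image of $\rho(\Delta)$ in $\mcG$ also has finite index. Hence $\rho(I\Delta)$ is a finite index subgroup of $\mathfrak G$.

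By Lemma \ref{lem:reduce}, the preimage $\hat\Delta$ of $I\Delta$ in $\Aut^0(A_\Gamma)$ has finite index and maps onto $I\Delta$. The composite $\hat\Delta \to I\Delta \to \mathfrak G$ is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
Restricting to $H$ gives a homomorphism $\hat\Delta \to \mcG$ with image of finite index. This image acts trivially on $H/3H$, because $\rho(I)$ is trivial on $H$, $\rho(\Delta)$ is trivial on $C/3C$, and $H \cap 3C = 3H$.

Suppose $\varphi \in \hat\Delta$ is inner. Then $\varphi^{|G|}$ induces an element of $I$, so $\varphi$ acts on $H$ with finite order. By Minkowski's lemma it acts trivially. The homomorphism therefore factors through the image of $\hat\Delta$ in $\Out(A_\Gamma)$, which has finite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:M}]
In the first case, replace $k = 1$ by $k = 2$. This changes none of $\mcO$, $H$ and $\mcG$, and $2^{\lfloor (m-1)/2 \rfloor} \geq 2^{3|W|} \geq |W|$. In the second case $m \geq 2$ and $k$ is composite, so $k \geq 2p \geq 2|W|$. Theorems \ref{thm:out} and \ref{thm:aut} apply in both cases.
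\end{proof}

\end{document}
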